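\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[\textbf{The optimal bound for Dold's indices}]{\textbf{The optimal lower bound and the possible values of Dold's indices of holomorphic mappings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H50, 37C25}

\begin{abstract}
Let $f$ be a holomorphic germ of $(\C^n,0)$ with linear part $A$, and let the origin be an isolated fixed point of $f^M$. The local Dold's index $P_M(f,0)$ counts the points of period $M$ hidden at the origin. G. Y. Zhang proved that it is positive exactly when $A$ has a point of period $M$.

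We find the least possible value of $P_M(f,0)$ for every $n$, $A$ and $M$. It is an explicit alternating sum minus the mixed volume of the polytopes of resonances of $A$. We characterize the case of equality, and show that one polynomial mapping attains the minimum for all periods at once.

Conversely, we prove that above an explicit threshold the numbers of hidden orbits of the various periods of $A$ can be prescribed independently, whatever $A$ is. In dimension two we determine all possible values, for every $A$. In arbitrary dimension, we show that doing so includes deciding which matroids are representable over $\C$.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

\subsection{\textbf{The local Dold's indices}}

For a holomorphic germ $F:(\C^n,0)\to(\C^n,0)$, let $\pi(F)$ be its zero order at the origin. We put $\pi(F)=\infty$ if this zero is not isolated, and $\pi(F)=1$ if $n=0$. The fixed point index of a germ $f:(\C^n,0)\to(\C^n,0)$ is $\mu_f(0)=\pi(f-id)$. When the origin is an isolated fixed point of the iterate $f^M$, the local \emph{Dold's index} \cite{Do} is
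\[
P_M(f,0)=\sum_{d|M}\mob(M/d)\,\mu_{f^d}(0),
\]
where $\mob$ is the M\"obius function. A generic small perturbation of $f$ has $P_M(f,0)$ points of (least) period $M$ near the origin \cite{Z1}. For this reason
\[
\Orb_M(f,0)=P_M(f,0)/M
\]
is called the number of periodic orbits of period $M$ \emph{hidden} at the origin.

\subsection{\textbf{What the linear part is known to determine}}

Let $A=Df(0)$, and let $\Per(A)$ be the finite set of periods of the nonzero periodic points of $A$. Put $\delta_1=1$ and $\delta_M=0$ for $M>1$. By the work of Shub and Sullivan \cite{SS} and of Chow, Mallet-Paret and Yorke \cite{CMY}, $\Orb_M(f,0)=\delta_M$ when $M\notin\Per(A)$. The main theorem of Zhang \cite{Z1} is that
\begin{equation}\label{zhang}
\Orb_M(f,0)\geq 1\quad\text{for all } M\in\Per(A).
\end{equation}

Call a family of integers $(\sigma_M)_{M\in\Per(A)}$ \emph{realizable for $A$} if there is a germ $f$ with linear part $A$, all of whose iterates have an isolated fixed point at the origin, such that $\Orb_M(f,0)=\sigma_M$ for all $M\in\Per(A)$. Later work on (\ref{zhang}) has been directed at two questions.

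\begin{problem}\label{prob1}
Given $A$ and $M$, what is the least value of $\Orb_M(f,0)$?
\end{problem}

\begin{problem}\label{prob2}
Given $A$, which families are realizable?
\end{problem}

Zhang \cite{Z2} asked when the least value is at least $2$, and answered this for $n=2$; see \cite{Z3} for a continuation in dimension $n$. Gorbovickis \cite{Go} considered Problem \ref{prob2} for diagonal matrices whose eigenvalues are roots of unity of pairwise coprime orders greater than $1$. He proved that for these (\ref{zhang}) is the only restriction if and only if $n\leq2$. Qiao, Qu and Zhang \cite{QQZ} extended his method of computation to Jordan matrices. Qiao and Qu \cite{QQ} then classified the \emph{universal} matrices, those for which every family with $\sigma_M\geq1+\delta_M$ is realizable. They form two very special classes.

\subsection{\textbf{The main results}}

Let $M\in\Per(A)$. The restriction of $A$ to $\ker(A^M-I)$ is diagonalizable and has order $M$. Let $\lambda_1,\dots,\lambda_r$ be its eigenvalues, with multiplicity, so that there is one for each Jordan block of $A$ whose eigenvalue is an $M$-th root of unity. For $j=1,\dots,r$ put
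\begin{equation}\label{res}
\begin{split}
R_j&=\{\alpha\in\Z_{\geq0}^r;\ |\alpha|\geq2,\ \lambda_1^{\alpha_1}\cdots\lambda_r^{\alpha_r}=\lambda_j\},\\
\Gamma_j&=\text{the convex hull of }\{\alpha\in R_j;\ |\alpha|\leq M+1\},
\end{split}
\end{equation}
where $|\alpha|=\alpha_1+\dots+\alpha_r$. The mixed volume of these polytopes is
\[
\MV(\Gamma_1,\dots,\Gamma_r)=\sum_{\emptyset\neq J\subset\{1,\dots,r\}}(-1)^{r-\#J}\,\mathrm{Vol}_r\Big(\sum_{j\in J}\Gamma_j\Big).
\]
Define
\begin{equation}\label{c}
c_M(A)=\frac1M\Big(\sum_{d|M}\mob(M/d)\,(M+1)^{\dim\ker(A^d-I)}-\MV(\Gamma_1,\dots,\Gamma_r)\Big).
\end{equation}
Our first goal is the complete solution of Problem \ref{prob1}.

\begin{theorem}\label{T1}
Let $A$ be any complex $n\times n$ matrix.

\textup{(i).} For each $M\in\Per(A)$, $c_M(A)$ is a positive integer, and
\begin{equation}\label{main}
P_M(f,0)\geq M\,c_M(A)
\end{equation}
for every holomorphic germ $f$ with $f(0)=0$ and $Df(0)=A$ such that the origin is an isolated fixed point of $f^M$.

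\textup{(ii).} Equality holds in \textup{(\ref{main})} if and only if a reduced germ of $f$ \textup{(}Proposition \ref{red}, with $N=M$\textup{)} is nondegenerate in the sense of Section \ref{S3}.

\textup{(iii).} The family $(c_M(A))_{M\in\Per(A)}$ is realized by a polynomial mapping.
\end{theorem}

The proof does not use (\ref{zhang}). In particular, the question of \cite{Z2} has the following answer in all dimensions.

\begin{corollary}
Let $M\in\Per(A)$. The linear part $A$ forces $\Orb_M(f,0)\geq2$ if and only if the number \textup{(\ref{c})} is different from $1$.
\end{corollary}

For example, let $A=\lambda I_n$, where $\lambda$ has order $M>1$. All the $\Gamma_j$ lie in one hyperplane, so the right side of (\ref{main}) is $(M+1)^n-1$. For $A=\mathrm{diag}(\omega,\omega^2)$ with $\omega=e^{2\pi i/3}$ and $M=3$, it is $16-1-12=3$.

We turn to Problem \ref{prob2}. Few matrices are universal, but every matrix is universal as far as large values are concerned.

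\begin{theorem}\label{T2}
Suppose that $A$ has exactly $r\geq1$ Jordan blocks whose eigenvalues are roots of unity, and let $N$ be the least common multiple of the orders of these eigenvalues. Then every family of integers $(\sigma_M)_{M\in\Per(A)}$ with
\[
M\sigma_M\geq r(rN+1)^r\quad\text{for all }M\in\Per(A)
\]
is realizable for $A$.
\end{theorem}

By the example $A=\lambda I_r$, this threshold cannot be lowered in general by more than a factor depending only on $r$.

When $r=1$, every value $\sigma_N\geq c_N(A)=1+\delta_N$ occurs: apply Proposition \ref{red} to $F(x)=x^{kN+1}$. The next theorem treats $r=2$, and so it completes the solution of Problem \ref{prob2} for all $2\times2$ matrices.

Let the two eigenvalues $\lambda_1,\lambda_2$ have orders $m_1\leq m_2$, with least common multiple $M$. Then $\Per(A)=\{m_1,m_2,M\}$. Let $a$ and $b$, when they exist, be the least integers $\geq2$ with $\lambda_1^a=\lambda_2$ and $\lambda_2^b=\lambda_1$. Put
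\[
v'=\begin{cases}(a,-1)&\text{if }m_1=m_2,\\ (m_1,0)&\text{otherwise,}\end{cases}
\qquad
v''=\begin{cases}(-1,b)&\text{if }m_1|m_2,\\ (0,m_2)&\text{otherwise.}\end{cases}
\]
Let $C$ be the cone spanned by $v',v''$, and let $L=\{(i,j)\in\Z^2;\ \lambda_1^i\lambda_2^j=1\}$. Let
\begin{equation}\label{sail}
v'=v_0,\ v_1,\ \dots,\ v_e=v''
\end{equation}
be the consecutive points of $L$ on the bounded edges of the convex hull of $(C\cap L)\setminus\{0\}$. Thus $e-1$ is the length of the Hirzebruch--Jung continued fraction of $C$.

\begin{theorem}\label{T3}
Let $r=2$. Then $c_M(A)=e+\delta_M$, and $c_m(A)=1+\delta_m$ for $m\in\Per(A)\setminus\{M\}$. Moreover:

\textup{(i).} If $m_1=m_2$ and $ab=M+1$, the possible values of $\Orb_M(f,0)$ are exactly $1$ and the integers greater than $\min(a,b)$.

\textup{(ii).} In all other cases, a family $(\sigma_m)$ is realizable if and only if $\sigma_m\geq c_m(A)$ for all $m\in\Per(A)$.
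\end{theorem}

So the minimum may be followed by an arbitrarily long gap. For $r\geq3$ we do not list the realizable families which have some term below the threshold of Theorem \ref{T2}. Our last result shows what such a list would have to contain.

\begin{theorem}\label{T4}
To each loopless matroid of rank $\rho\geq1$ on $m$ elements one can explicitly associate a diagonal matrix $A$ of size $m+3\rho$, with $c_M(A)=1$ for all $M\in\Per(A)$, and a family $(\sigma_M)$ of powers of $2$, such that $(\sigma_M)$ is realizable for $A$ if and only if the matroid is representable over $\C$.
\end{theorem}

Section \ref{S2} collects known facts, among them the reduction to zeros of equivariant mappings. In Section \ref{S3} we count those zeros, and Theorem \ref{T1} follows in Section \ref{S4}. The other three theorems are proved in Sections \ref{S5}--\ref{S7}.

\section{\textbf{Some properties of zero orders and fixed point indices}}\label{S2}

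The following facts are standard (see \cite{AGV}, Chapter 5, and \cite{Cr}), and we often use them without comment.

\begin{lemma}\label{std}
Let $F=(F_1,\dots,F_r):(\C^r,0)\to(\C^r,0)$ be a holomorphic germ.

\textup{(a).} $\pi(F)$ is the codimension of the ideal generated by the $F_j$. It is unchanged by adding terms of degree greater than $\pi(F)$. The condition $\pi(F)\leq k$ is Zariski open on $k$-jets.

\textup{(b).} $\pi$ is additive when one component is written as a product, and multiplicative under composition.

\textup{(c) (Cronin).} If each $F_j$ has no terms of degree less than $d_j$, then $\pi(F)\geq d_1\cdots d_r$. Equality holds if the parts of degrees $d_1,\dots,d_r$ have no common zero except the origin.

\textup{(d) (Rouch\'e).} If the origin is the only zero of $F$ in a closed ball $\overline B$ centered at it, then every holomorphic mapping close enough to $F$ on $\overline B$ has finitely many zeros in $B$, and their orders add up to $\pi(F)$.
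\end{lemma}

A property is \emph{generic} in a finite-dimensional vector space if it holds on a nonempty Zariski open subset.

\begin{theorem}[\textbf{Bernstein} \cite{Be}]\label{bern}
Let $S_1,\dots,S_r$ be nonempty finite subsets of $\Z^r$. For generic coefficients $c_{j\alpha}$, the number of solutions in $(\C^*)^r$ of the system $\sum_{\alpha\in S_j}c_{j\alpha}x^\alpha=0$, $j=1,\dots,r$, is the mixed volume of the convex hulls of the $S_j$.
\end{theorem}

Let $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_r)$ have finite order, and put $V_d=\ker(\Lambda^d-I)$. This is a coordinate subspace. The \emph{period} of a point of $\C^r$ will mean its period under $\Lambda$. A mapping $F$ is \emph{equivariant} if $F\circ\Lambda=\Lambda\circ F$; it then sends each $V_d$ into itself. For an equivariant germ with an isolated zero at the origin, put
\[
P_M[F]=\sum_{d|M}\mob(M/d)\,\pi(F|_{V_d}),\qquad\text{so that}\qquad \pi(F|_{V_d})=\sum_{M|d}P_M[F].
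\]
Let $\E(\Lambda)$ be the space of equivariant germs with $F(0)=0$ and $DF(0)=0$. These are the germs whose $j$-th component has all its exponents in the set $R_j$ of (\ref{res}).

The next proposition restates the reduction of Gorbovickis \cite{Go} and of Qiao, Qu and Zhang \cite{QQZ}; see also \cite{QQ}, Section 3. A proof of this form of it is given in the Appendix.

\begin{proposition}\label{red}
Let $N$ be a positive integer, and let $\Lambda$ be a diagonal form of the restriction of $A$ to $\ker(A^N-I)$.

\textup{(i).} If $f$ has linear part $A$ and the origin is an isolated fixed point of $f^N$, there is an $F\in\E(\Lambda)$ with an isolated zero, called a \emph{reduced germ} of $f$, such that
\begin{equation}\label{redeq}
\mu_{f^d}(0)=\pi(F|_{V_d})\quad\text{and}\quad P_d(f,0)=P_d[F]
\end{equation}
for all $d|N$.

\textup{(ii).} Each polynomial $F\in\E(\Lambda)$ with an isolated zero at the origin is a reduced germ of a polynomial mapping $f$ with linear part $A$. If every element of $\Per(A)$ divides $N$, then this $f$ satisfies \textup{(\ref{redeq})} for all $d\geq1$.
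\end{proposition}

\section{\textbf{Computation of the least index of an equivariant germ}}\label{S3}

In this section $r\geq1$, $\Lambda$ has order exactly $M$, and $T=(\C^*)^r$. Every point of $T$ has period $M$.

For $w\in\mathbb R_{>0}^r$ put $\nu_j(w)=\min_{\alpha\in R_j}\langle w,\alpha\rangle$. For $F\in\E(\Lambda)$, let $F_j^w$ be the sum, possibly zero, of the terms $c\,x^\alpha$ of $F_j$ with $\langle w,\alpha\rangle=\nu_j(w)$. We call $F$ \emph{nondegenerate} if for no such $w$ the mapping $F^w=(F_1^w,\dots,F_r^w)$ has a zero in $T$.

Conditions of this kind, and the deformation used below to show that they are necessary, go back to Bernstein \cite{Be}. Mondal \cite{Mo} gives the corresponding criterion for a single zero order. We need one for the alternating sum $P_M[F]$. This section is devoted to the following statement.

\begin{proposition}\label{key}
The number $c_M(\Lambda)$ is a positive integer. If $F\in\E(\Lambda)$ has an isolated zero at the origin, then $P_M[F]\geq Mc_M(\Lambda)$, with equality if and only if $F$ is nondegenerate.
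\end{proposition}

We need three lemmas.

\begin{lemma}\label{short}
For each $\alpha\in R_j$ there is an $\alpha'\in R_j$ with $|\alpha'|\leq M+1$ and $\alpha'_i\leq\alpha_i$ for all $i$. Hence $F^w$ only involves terms of degree at most $M+1$.
\end{lemma}

\begin{proof}
Any list of $M$ roots of unity of orders dividing $M$ has a nonempty sublist with product $1$, because two of its $M+1$ partial products coincide. If $|\alpha|\geq M+2$, we can therefore delete between $1$ and $M$ factors of $\lambda^\alpha$ without changing its value. At least two factors remain, and we repeat.
\end{proof}

\begin{lemma}\label{count}
Let $F$ be equivariant on a closed ball $\overline B$ centered at the origin, and let the origin be its only zero there. Let $G$ be equivariant and close enough to $F$, with $G(0)=0$, and suppose that all zeros of $G$ in $B\setminus\{0\}$ are simple. Then
\[
P_M[F]=P_M[G]+\#\{x\in B\setminus\{0\};\ G(x)=0,\ x\text{ has period }M\}.
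\]
\end{lemma}

\begin{proof}
A simple zero of $G$ lying in $V_d$ is a simple zero of $G|_{V_d}$. By Lemma \ref{std} (d), $\pi(F|_{V_d})-\pi(G|_{V_d})$ is thus the number of zeros of $G$ in $B\setminus\{0\}$ whose period divides $d$. Apply M\"obius inversion.
\end{proof}

For $K\geq M+1$, let $E_K$ be the space of polynomial mappings in $\E(\Lambda)$ of degree at most $K$. Let $\widehat E_K$ be the sum of $E_K$ and the space of diagonal linear mappings.

\begin{lemma}\label{gen}
Let $E$ be $E_K$ or $\widehat E_K$. A generic $F\in E$ has finitely many zeros in $\C^r\setminus\{0\}$. They are all simple, and those of period $M$ are exactly those in $T$.
\end{lemma}

\begin{proof}
Fix a nonempty $I\subset\{1,\dots,r\}$, and let $T_I$ be the set of points whose nonzero coordinates are those indexed by $I$. These points have a common period $d$. Write $V_d=\C^J$, where $J\supset I$.

The $\lambda_i$ with $i\in I$ generate the group of $d$-th roots of unity. So for each $j\in J$ the set $R_j$ contains a vector supported in $I$, which by Lemma \ref{short} can be taken of degree at most $M+1$. Hence for every $x\in T_I$ the evaluation $F\mapsto F(x)$ maps $E$ onto $V_d$. By generic smoothness, $0$ is a regular value of $F|_{T_I}:T_I\to V_d$ for generic $F$. If $I\neq J$, this means that $F$ has no zero in $T_I$. Since $V_M=\C^r$, the last assertion follows.

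If $I=J$, it means that $F$ has finitely many zeros $x\in T_I$, and that $DF(x)$ is invertible on $V_d$ at each of them. Fix $i\in I$, and add $s\,x_i^Mx_j$ to $F_j$ for every $j\notin J$. The new mapping lies in $E$ and agrees with $F$ on $V_d$. The endomorphism of $\C^r/V_d$ induced by the derivative at $x$ is changed by $s\,x_i^M$ times the identity. So the zeros in $T_I$ are simple for all but finitely many $s$. The set of mappings having a multiple zero in $T_I$ is therefore a constructible set with empty interior, and it lies in a proper algebraic subset of $E$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{key}}]
The space $E_K$ contains $(x_1^{M+1},\dots,x_r^{M+1})$. By Lemma \ref{std} (a), each $\pi(F|_{V_d})$ takes its finite minimum on a nonempty Zariski open subset of $E_K$. So $P_M[F]$ has a generic value $\gamma_K$ on $E_K$. Below, a generic element of $E_K$ is understood to have this value and to satisfy Lemma \ref{gen}.

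\emph{Step 1: $\gamma_{M+1}=Mc_M(\Lambda)$.} For generic $F\in E_{M+1}$, the homogeneous part of degree $M+1$ vanishes only at the origin, since this is so for the mapping above. B\'ezout's theorem on $V_d$ gives
\[
(M+1)^{\dim V_d}=\pi(F|_{V_d})+\#\{x\in V_d\setminus\{0\};\ F(x)=0\}.
\]
By M\"obius inversion and Lemma \ref{gen},
\[
\sum_{d|M}\mob(M/d)(M+1)^{\dim V_d}=\gamma_{M+1}+\#\{x\in T;\ F(x)=0\}.
\]
The last term is $\MV(\Gamma_1,\dots,\Gamma_r)$ by Theorem \ref{bern}.

\emph{Step 2: if $F\in E_K$ has an isolated zero at the origin, then $P_M[F]\geq\gamma_K$, with equality exactly when $F$ is nondegenerate.} Choose $B$ as in Lemma \ref{count}. For generic $G\in E_K$ close to $F$,
\begin{equation}\label{excess}
P_M[F]=\gamma_K+\#\{x\in B\cap T;\ G(x)=0\}.
\end{equation}
This proves the inequality.

Suppose that it is strict. Choose $H\in E_K$ such that $F+tH$ is generic for all but finitely many $t$. By (\ref{excess}), $F+tH$ has a zero in $B\cap T$ for each small $t\neq0$, and such zeros tend to the origin as $t\to0$. The zeros are algebraic functions of $t$, so one of them has a Puiseux expansion
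\[
x_i(t)=\zeta_it^{w_i}(1+o(1)),\qquad \zeta\in T,\quad w_i>0.
\]
Divide $F_j(x(t))+tH_j(x(t))=0$ by $t^{\nu_j(w)}$ and let $t\to0$. We obtain $F_j^w(\zeta)=0$ for all $j$, so $F$ is degenerate.

Conversely, let $F^w(\zeta)=0$ with $\zeta\in T$. Put $x(s)=(\zeta_is^{w_i})_i$ for $s>0$, and choose $\alpha^j\in R_j$ with $\langle w,\alpha^j\rangle=\nu_j(w)$. Then $\varepsilon_j(s)=F_j(x(s))/x(s)^{\alpha^j}$ tends to $0$ with $s$. For small $s$ the mapping
\begin{equation}\label{pert}
\big(F_j(x)-\varepsilon_j(s)\,x^{\alpha^j}\big)_{j=1,\dots,r}
\end{equation}
belongs to $E_K$, is close to $F$, and vanishes at $x(s)\in B\cap T$. By Lemma \ref{std} (d), this zero is isolated, and every generic $G$ close enough to (\ref{pert}) has a zero in $B\cap T$. So $P_M[F]>\gamma_K$ by (\ref{excess}).

\emph{Step 3: arbitrary germs.} By Step 2 for $K=M+1$, a generic $F\in E_{M+1}$ is nondegenerate. Applying Step 2 to the same $F$ in $E_K$ gives $\gamma_K=\gamma_{M+1}$ for all $K$. A germ in $\E(\Lambda)$ with an isolated zero can be truncated at a high degree without changing any $\pi(F|_{V_d})$ or any $F^w$. This proves the inequality and the criterion for equality.

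\emph{Step 4: positivity.} For $M=1$ we have $c_1(\Lambda)=\gamma_2$, which is a zero order. Let $M>1$ and let $F\in E_{M+1}$ be generic. Form (\ref{pert}) with $x(s)=(s,\dots,s)$ and with $x_j$ in place of $x^{\alpha^j}$. Since $DF(0)=0$, we still have $\varepsilon_j(s)\to0$. As before, there is a generic $G\in\widehat E_{M+1}$, close to $F$, with a zero in $B\cap T$. We may take $DG(0)$ invertible, and then $P_M[G]=0$. The zeros of $G$ in $B\cap T$ form orbits of $M$ points each. By Lemma \ref{count}, $\gamma_{M+1}$ is a positive multiple of $M$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T1}}}\label{S4}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Apply Proposition \ref{red} (i) with $N=M$. The matrix $\Lambda$ has order $M$ and $c_M(\Lambda)=c_M(A)$, so (i) and (ii) follow from Proposition \ref{key}.

For (iii), take $f=A$ if $\Per(A)$ is empty. Otherwise let $N$ be the least common multiple of the elements of $\Per(A)$, and let $\Lambda$ correspond to $N$. For each $M\in\Per(A)$, restriction to $V_M$ is a linear surjection from the space $E_{N+1}$ for $\Lambda$ onto the space $E_{N+1}$ for $\Lambda|_{V_M}$. Hence a generic $F\in E_{N+1}$ has all these restrictions generic. By Steps 1 and 3 above, $P_M[F]=Mc_M(A)$ for all $M\in\Per(A)$. Proposition \ref{red} (ii) provides $f$.
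\end{proof}

\section{\textbf{Realization of large values}}\label{S5}

We construct mappings whose zero orders are sums of contributions of finitely many lines, and then adjust one orbit of lines for each period. Raising a multiplicity along a curve by a term of high order is familiar from the Iomdin--L\^e formula for Milnor numbers.

Let $r,N$ be as in Theorem \ref{T2}, let $\Lambda$ correspond to $N$, and put $D=rN$. Let $\Theta$ consist of $0$ and the $D$-th roots of unity. Let $\mathcal L$ be the set of lines $\C\xi$ with $\xi\in\Theta^r\setminus\{0\}$. Then $\#\mathcal L=((D+1)^r-1)/D$, and $\Lambda$ permutes $\mathcal L$. Write $\mathcal L_M$ for the set of lines in $\mathcal L$ whose nonzero points have period $M$.

\begin{lemma}\label{lines}
Let $\phi$ be a $\Lambda$-invariant polynomial with $\phi(0)=0$. For $\ell=\C\xi$ with $\xi\in\Theta^r\setminus\{0\}$, let $k(\ell)$ be the order of $t^D-\phi(t\xi)$ at $t=0$, and assume that all $k(\ell)$ are finite. Then the mapping $F$ with components $F_j=x_j(x_j^D-\phi)$ lies in $\E(\Lambda)$, has an isolated zero at the origin, and satisfies
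\[
P_M[F]=\delta_M+\sum_{\ell\in\mathcal L_M}k(\ell).
\]
\end{lemma}

\begin{proof}
Write $V_d=\C^J$. By additivity, $\pi(F|_{V_d})$ is the sum, over $I\subset J$, of the zero orders of $(x_i^D-\phi)_{i\in I}$ on $\C^I$. The empty set contributes $1$. Otherwise fix $j\in I$. The same ideal is generated by $x_j^D-\phi$ and the $x_i^D-x_j^D$, $i\in I\setminus\{j\}$. Splitting the latter into linear factors, we find that $I$ contributes the sum of the $k(\C\xi)$ over the lines for which $\xi$ has support $I$. Hence $\pi(F|_{V_d})=1+\sum_{\ell\subset V_d}k(\ell)$, and M\"obius inversion finishes the proof.
\end{proof}

For a $\Lambda$-orbit $\Omega\subset\mathcal L_M$ put $s_\Omega=M/\#\Omega$. The powers of $\Lambda$ which preserve a line of $\Omega$ act on it by $s_\Omega$-th roots of unity. Note that $s_\Omega$ divides $D$.

\begin{lemma}\label{interp}
For each multiple $k\geq rD$ of $s_\Omega$, there is an invariant homogeneous polynomial $\phi_{\Omega,k}$ of degree $k$ which vanishes identically on every line of $\mathcal L\setminus\Omega$ and on no line of $\Omega$.
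\end{lemma}

\begin{proof}
Take $\C\xi\in\Omega$ with $\xi\in\Theta^r$ and $\xi_j=1$ for some $j$. The polynomial
\[
q(x)=x_j^{k-(r-1)D}\prod_{i\neq j}\ \prod_{\theta\in\Theta\setminus\{\xi_i\}}(x_i-\theta x_j)
\]
has degree $k$, is nonzero at $\xi$, and vanishes on all other lines of $\mathcal L$. Put $\phi_{\Omega,k}=\sum_{\nu=0}^{N-1}q\circ\Lambda^\nu$. Since $s_\Omega|k$, every nonzero number $q(\Lambda^\nu\xi)$ equals $q(\xi)$. So $\phi_{\Omega,k}(\xi)\neq0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
For each nonempty $I\subset\{1,\dots,r\}$ choose $\beta_I\in\Z_{\geq0}^r$ with support $I$ and $|\beta_I|=r$. The polynomial
\[
\phi_0=\sum_{I\neq\emptyset}(-1)^{\#I-1}x^{N\beta_I}
\]
is invariant and homogeneous of degree $D$. It equals $1$ at every nonzero point of $\{0,1\}^r$.

For $M\in\Per(A)$, the sum of the standard basis vectors lying in $V_M$ has period $M$. Let $\Omega_M$ be the orbit of the line through this point. For each $M$ choose a multiple $k_{\Omega_M}\geq rD$ of $s_{\Omega_M}$. For all remaining orbits put $k_\Omega=rD$; such orbits exist only if $r\geq2$, and then $rD>D$. Let $\phi=\phi_0-\sum_\Omega\phi_{\Omega,k_\Omega}$. For $\C\xi\in\Omega$,
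\[
t^D-\phi(t\xi)=(1-\phi_0(\xi))\,t^D+\phi_{\Omega,k_\Omega}(\xi)\,t^{k_\Omega}.
\]
Thus $k(\ell)=k_{\Omega_M}$ on $\Omega_M$. On the remaining orbits $k(\ell)$ is $D$ or $rD$, independently of our choices.

Let $F$ be given by Lemma \ref{lines}. When $k_{\Omega_M}=rD$, the number $P_M[F]$ is a multiple of $M$ not exceeding $1+rD\,\#\mathcal L\leq r(D+1)^r$. Increasing $k_{\Omega_M}$ by $s_{\Omega_M}$ increases $P_M[F]$ by exactly $M$ and changes no other $P_m[F]$. So we can reach $P_M[F]=M\sigma_M$ for all $M\in\Per(A)$ simultaneously. Proposition \ref{red} (ii) provides $f$.
\end{proof}

\section{\textbf{All values in the case of two blocks}}\label{S6}

We use the notation of Theorem \ref{T3}, with $\Lambda=\mathrm{diag}(\lambda_1,\lambda_2)$ and coordinates $x,y$. There are three cases:
\[
\text{(I) } m_1=m_2;\qquad \text{(II) } m_1|m_2,\ m_1<m_2;\qquad\text{(III) } m_1\nmid m_2.
\]
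The lattice $L$ has index $M$ in $\Z^2$. We recall the standard facts about the points (\ref{sail}) (see \cite{Fu}, Section 2.6). They are the indecomposable elements of the semigroup $C\cap L$. Two consecutive ones form a basis of $L$, so $\det(v_{i-1},v_i)=M$. Finally, $v_{i-1}+v_{i+1}=s_iv_i$ with integers $s_i\geq2$. In particular, part (i) of Theorem \ref{T3} concerns exactly Case (I) with $e=1$.

\begin{lemma}\label{pq}
The vectors $v_1,\dots,v_{e-1}$ have nonnegative coordinates, and $v_i-v_{i-1}=(-p_i,q_i)$ with $p_i,q_i>0$ for $1\leq i\leq e$.
\end{lemma}

\begin{proof}
If $v_e=(-1,b)$, then $v_e$ and $(0,M)$ form a basis of $L$. So $v_e$ is the only indecomposable element with negative first coordinate. The same argument applies to $v_0$ and the second coordinate, and this gives the first assertion. Together with $\det(v_{i-1},v_i)>0$, it shows that $p_e>0$ and $q_1>0$. Finally, $(p_i-p_{i+1},\,q_{i+1}-q_i)=(s_i-2)v_i$ has nonnegative coordinates for $0<i<e$.
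\end{proof}

Put $R_1'=R_1-(1,0)$ and $R_2'=R_2-(0,1)$. Each consists of the nonzero points of $L$ with nonnegative coordinates, together with the following points, where $l\geq0$: the points $(-1,b+lM)$ for $R_1'$ in Cases (I) and (II), and the points $(a+lM,-1)$ for $R_2'$ in Case (I). So both sets lie in $C$, and
\begin{equation}\label{in}
v_1,\dots,v_e\in R_1',\qquad v_0,\dots,v_{e-1}\in R_2'.
\end{equation}

\begin{proposition}\label{plane}
Exclude Case \textup{(I)} with $e=1$, and let $k,k_1,k_2$ be positive integers. There is a polynomial $F\in\E(\Lambda)$ with an isolated zero at the origin such that
\[
P_M[F]=\delta_M+(e-1+k)M,\qquad P_{m_j}[F]=\delta_{m_j}+k_jm_j\quad\text{whenever }m_j<M.
\]
If $k=k_1=1$, this $F$ is nondegenerate.
\end{proposition}

\begin{proof}
Let $z_i$ be the Laurent monomial in $x,y$ with exponent $v_i$. Put
\[
g_i=y^{q_i}-\theta_ix^{p_i},\qquad \theta_i=2\ \ (i<e),\qquad\theta_e=1,
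\]
with the following change for $i=1$. In Case (I), replace $g_1$ by $y^{q_1-1}$. In Cases (II) and (III), replace it by $y^{q_1}-\theta_1x^{p_1+(k_1-1)m_1}$.

For each binomial $g_i$, let $Y_i$ be the curve $g_i=0$, and let $t$ denote the function $z_{i-1}$ on it. The order of $t$ at the origin, summed over the branches of $Y_i$, is $\det(v_{i-1},v_i-v_{i-1})=M$. For the modified $g_1$ this order is still $m_1q_1=M$. On $Y_i$ we have $z_i=\theta_it$, except that $z_1=\theta_1t^{k_1}$ on $Y_1$.

Write $v_l=\alpha v_{i-1}+\beta v_i$ with integers $\alpha,\beta$. By convexity $\alpha+\beta\geq1$, and $\beta\geq1$ if $l\geq i$. It follows that on $Y_i$
\begin{equation}\label{restr}
z_l=\theta_i^{\,\beta}\,t^{\nu}\quad\text{for some integer }\nu\geq1.
\end{equation}
In particular, for $i<e$ there is an $n_i\geq1$ with $z_{i-1}=z_{e-1}^{n_i}$ on $Y_e$. Put
\[
\psi_i=z_{i-1}-z_{e-1}^{n_i}\quad(i<e),\qquad\psi_e=z_{e-1}^k,\qquad\Phi=\sum_{i=1}^e\tau_i\psi_i,
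\]
with generic constants $\tau_i$. On $Y_e$ we have $\Phi=\tau_et^k$. On a curve $Y_i$ with $i<e$, every $\psi_l$ is a polynomial in $t$ without constant term. By (\ref{restr}), $\psi_i=t-2^ut^\nu$ there, with $u,\nu\geq1$, and this has order exactly one. So $\Phi$ has order exactly one in $t$ on $Y_i$.

Let $\eta=1$ in Case (III) and $\eta=0$ otherwise. Define
\[
g=g_1\cdots g_e,\qquad F_1=x^\eta g,\qquad F_2=y\,(\Phi+\eta\,z_e^{k_2-1}g).
\]
Each $g_i$ is multiplied by a constant under $\Lambda$, and $F_1$ contains the monomial $xz_e$. Hence $F_1\circ\Lambda=\lambda_1F_1$. On the $y$-axis $F_1$ is $0$ or $y^b$. On the $x$-axis it is a nonzero multiple of $x^{k_1m_1+1}$ in Cases (II) and (III), and it is $0$ or a multiple of $xz_1$ in Case (I). So $F_1$ has no terms of degree less than $2$. The exponents of $F_2/y$ lie in $R_2'$. Thus $F\in\E(\Lambda)$.

In Case (III) we have $F_2(0,y)=y^{k_2m_2+1}$. In Cases (II) and (III), additivity now gives
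\[
\pi(F)=(k_1m_1+1)+\eta\,k_2m_2+(e-1+k)M.
\]
In Case (I) we have $F_2(x,0)=\tau_1x^a$, $\sum_ip_i=a+1$ and $q_1a-p_1=M$. Hence
\[
\pi(F)=(q_1-1)a+\sum_{i=2}^ep_i+(e-2+k)M=1+(e-1+k)M.
\]
Together with the restrictions of $F$ to the axes, these formulas give the stated indices.

Now let $k=k_1=1$, and suppose that $F^w(\zeta)=0$ for some $w\in\mathbb R^2_{>0}$ and $\zeta\in T$. If $\langle w,v_e\rangle\leq0$, the description of $R_1'$ gives $F_1^w=y^b$. If $\langle w,v_0\rangle\leq0$, then likewise $F_2^w=\tau_1x^a$. Both are impossible. So $w$ is positive on $C\setminus\{0\}$, and its minimum on $(C\cap L)\setminus\{0\}$ is attained only at points $v_i$. If it were attained only at $v_0$, we would have $F_2^w=\tau_1yz_0$, which is again impossible. So it is attained at some $v_i$ with $i\geq1$.

The Newton polygon of $F_1/x$ is the broken line $v_0\dots v_e$, or $v_1\dots v_e$ in Case (I). By (\ref{in}), $F_1^w$ is therefore nonzero, and it is the product of the parts of lowest $w$-degree of the factors of $F_1$. Hence some binomial $g_i$ is $w$-homogeneous and vanishes at $\zeta$. Then $\langle w,v_{i-1}\rangle=\langle w,v_i\rangle$, so $v_{i-1}$ minimizes $w$ on $R_2'$, by convexity and (\ref{in}).

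The path $(\zeta_1s^{w_1},\zeta_2s^{w_2})$, $s>0$, lies in $Y_i$. Since $F_2^w(\zeta)=0$, the quotient $F_2/(yz_{i-1})=\Phi/t$ tends to $0$ along it as $s\to0$. But $\Phi$ has order one in $t$ on $Y_i$. This contradiction shows that $F$ is nondegenerate.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
For $m\in\Per(A)\setminus\{M\}$ the space $V_m$ is a line, and (\ref{c}) gives $c_m(A)=1+\delta_m$. In the situation of (ii), Propositions \ref{key} and \ref{plane} give $c_M(A)=e+\delta_M$. Then (ii) follows from Theorem \ref{T1} and Propositions \ref{plane} and \ref{red}.

Now let $m_1=m_2=M$ and $ab=M+1$. Then $e=1$ and $M\geq3$. By Proposition \ref{red}, we must find the values of $(\pi(F)-1)/M$ for $F\in\E(\Lambda)$.

The exponent of a nonconstant invariant monomial is $i(a,-1)+j(-1,b)$ with integers $i,j\geq1$, so its degree is at least $a+b-2$. Therefore
\[
F_1=\alpha y^b+(\text{terms of degree}>b),\qquad F_2=\beta x^a+(\text{terms of degree}>a).
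\]
If $\alpha\beta\neq0$, then $\pi(F)=ab=M+1$ by Lemma \ref{std} (c), and the value is $1$.

Suppose that $\alpha=0$, and substitute $x=u^b$. As $\lambda_1=\lambda_2^b$, each invariant monomial becomes a monomial in $u,y$ of degree divisible by $M$. So $F_1(u^b,y)$ has order at least $b+M$, and $F_2(u^b,y)$ has order at least $M+1=ab$. By Lemma \ref{std} (b) and (c), $b\,\pi(F)\geq(b+M)ab$, that is, $\pi(F)\geq1+(a+1)M$. On the other hand, for each $k\geq1$ the mapping
\[
F=\big(y^M(x-y^b)+y^{b+kM},\ (x-y^b)(x-2y^b)^{a-1}\big)
\]
belongs to $\E(\Lambda)$, and
\[
\pi(F)=(b+kM)+(a-1)(b+M)=1+(a+k)M.
\]
So the values with $\alpha=0$ are exactly the integers greater than $a$. By symmetry, those with $\beta=0$ are the integers greater than $b$. This proves (i), and also that $c_M(A)=1=e$ in this case.
\end{proof}

\section{\textbf{Small values and matroids}}\label{S7}

Let $A$ be diagonal, and let its eigenvalues be roots of unity of distinct prime orders $q_1,\dots,q_n$. Then $\Per(A)$ consists of the products $q_I=\prod_{i\in I}q_i$ with $I\neq\emptyset$. The germs in $\E(A)$ are those of the form
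\[
F_j=x_j\,h_j(x_1^{q_1},\dots,x_n^{q_n}),\qquad h(0)=0.
\]
Let $h_I$ be the restriction of $(h_i)_{i\in I}$ to $\C^I$. By Lemma \ref{std} (b), $\pi(F|_{\C^J})=\sum_{I\subset J}q_I\,\pi(h_I)$, where $q_\emptyset=1$. So Proposition \ref{red} shows that $(\sigma_M)$ is realizable exactly when there is a germ $h$ with
\begin{equation}\label{minor}
\sigma_{q_I}=\pi(h_I)\quad\text{for all }I\neq\emptyset.
\end{equation}
Taking $h=id$ shows that all $c_M(A)$ equal $1$. In general, $\pi(h_I)=1$ exactly when the principal minor of $Dh(0)$ on $I$ is nonzero. Principal minors already occur in \cite{Z1}, and (\ref{minor}) is the basis of the obstruction found by Gorbovickis \cite{Go} for $n=3$.

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Let the matroid have ground set $Y$ and rank function $\rk$. Take $A$ as above, with index set the disjoint union of $X=X'\sqcup X''$, $Y$ and $U$, where $X'$, $X''$ and $U$ have $\rho$ elements each. For a set $I$ of indices, let $x,x'',y,u$ be the cardinalities of its intersections with $X,X'',Y,U$. Put
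\[
\kappa(I)=\#I-\min\{x,\,y,\,x''+\rk(I\cap Y)\}-\min\{y,u\}-\min\{u,x\},
\]
and $\sigma_{q_I}=2^{\kappa(I)}$. Then $\kappa(I)\geq0$, and
\begin{equation}\label{k0}
\kappa(I)=0\iff x=y=u\leq x''+\rk(I\cap Y).
\end{equation}

Suppose that a complex $\rho\times m$ matrix $W$ represents the matroid. Define an $n\times n$ matrix $H$ as follows. Its block $H_{X',Y}$ is $W$ multiplied on the left by a generic $\rho\times\rho$ matrix. The blocks $H_{X'',Y}$, $H_{Y,U}$ and $H_{U,X}$ are generic, and all other blocks are zero. The three minima in $\kappa(I)$ are the ranks of the three blocks of the principal submatrix $H_I$. So $H_I$ has corank $\kappa(I)$.

Let $h=H+Q$, where $Q$ is a generic homogeneous quadratic mapping. The implicit function theorem reduces $h_I$ to a germ from $\ker H_I$ to $\operatorname{coker}H_I$ with the same zero order. This germ has no linear part. Its quadratic part is induced by $Q$, and is therefore generic. By Lemma \ref{std} (c), $\pi(h_I)=2^{\kappa(I)}$, so the family is realizable.

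Conversely, let $h$ satisfy (\ref{minor}), and put $H=Dh(0)$. Then $\det H_I\neq0$ exactly when $\kappa(I)=0$. Draw an arrow $i\to j$ when $H_{ij}\neq0$. By (\ref{k0}), all principal minors of sizes $1$, $2$ and $4$ vanish. Sizes $1$ and $2$ show that there are no loops and no cycles of length two.

Since the matroid is loopless, each triple with one element in each of $X,Y,U$ has a nonzero minor, and hence carries a directed cycle. Two such triples with two common elements are oriented alike. After transposing $H$ if necessary, we may thus assume that all arrows from $X$ to $Y$, from $Y$ to $U$ and from $U$ to $X$ are present, and none of the opposite ones.

Suppose that an arrow joined two elements of one of the three classes. Adding one element of each other class, we would get a $4\times4$ principal minor with exactly one nonzero term, which is impossible. So only the blocks $H_{X,Y}$, $H_{Y,U}$ and $H_{U,X}$ are nonzero.

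For $B\subset Y$ with $\#B=\rho$ and $Z\in\{X',X''\}$, it follows that
\[
\det H_{Z\cup B\cup U}=\pm\det H_{Z,B}\,\det H_{B,U}\,\det H_{U,Z}.
\]
For $Z=X''$ the left side is nonzero by (\ref{k0}), so $\det H_{B,U}\neq0$ for every $B$. For $Z=X'$ it is nonzero exactly when $B$ is a basis. Since a basis exists, $\det H_{U,X'}\neq0$. Hence $\det H_{X',B}\neq0$ exactly when $B$ is a basis, and $H_{X',Y}$ represents the matroid.
\end{proof}

\section{Appendix}

\begin{proof}[\textbf{Proof of Proposition \ref{red}}]
Let $S$ be the semisimple part of $A$. On homogeneous polynomial mappings of a given degree, the operator $h\mapsto Ah-h\circ A$ has semisimple part $h\mapsto Sh-h\circ S$. So the image of the first operator and the kernel of the second span the whole space. As in the Poincar\'e--Dulac theorem, a polynomial change of coordinates then makes $f$ commute with $S$ up to any given order. By Lemma \ref{std} (a), truncation at a high order does not change $\mu_{f^d}(0)$ for $d|N$. We may therefore assume that $f\circ S=S\circ f$.

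Put $W_d=\ker(S^d-I)$, and let $W_d'$ be the sum of the other eigenspaces of $S$. Use coordinates $(u,v)\in W_d\oplus W_d'$. Since $f$ preserves $W_d$, the $W_d'$-component of $f^d-id$ has the form $B(u,v)v$, where $B(0)=(A^d-I)|_{W_d'}$ is invertible. Hence $\mu_{f^d}(0)=\pi((f^d-id)|_{W_d})$.

On $W=W_N$ put $g=S^{-1}\circ f$ and $G=g-id$. Then $Dg(0)$ is unipotent, and $f^d=g^d$ on $W_d$ whenever $W_d\subset W$. We now use the argument of \cite{SS} on $W_d$. Since $G\circ g=g\circ g-g=B_1G$ for a holomorphic matrix $B_1$ with $B_1(0)=Dg(0)$, we have
\[
g^d-id=\sum_{i=0}^{d-1}G\circ g^i=B_2G,\qquad B_2(0)=\sum_{i=0}^{d-1}Dg(0)^i.
\]
The last matrix is invertible, so $\mu_{f^d}(0)=\pi(G|_{W_d})$.

The mapping $J=DG(0)$ is nilpotent and commutes with $S$. Choose $S$-invariant splittings $W=\ker J\oplus W^1=\operatorname{im}J\oplus W^2$. Both $\ker J$ and $W^2$ have one eigenvector of $S$ for each Jordan block of $A|_W$. So we can identify each of them with $\C^r$ in such a way that $S$ acts as $\Lambda$.

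By the implicit function theorem, the $\operatorname{im}J$-component of $G(x,y)$, where $(x,y)\in\ker J\oplus W^1$, generates the ideal of a graph $y=\chi(x)$. By uniqueness, $\chi$ commutes with $S$. Let $F(x)$ be the $W^2$-component of $G(x,\chi(x))$. Then $F\in\E(\Lambda)$. The elimination restricts to each $W_d$, so $\pi(G|_{W_d})=\pi(F|_{V_d})$. This proves (i).

For (ii), put $J=S^{-1}A-I$ on $W$ and $G(x,y)=Jy+F(x)$. Let $f$ be the product of the mapping $S\circ(id+G)$ on $W$ and the mapping $A$ on $W_N'$. Then $f$ is polynomial, commutes with $S$, and has linear part $A$. The argument above gives (\ref{redeq}) for every $d$ with $W_d\subset W$. If every element of $\Per(A)$ divides $N$, this inclusion holds for all $d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps}, Vol. I, Birkh\"auser, Boston, 1985.

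\bibitem{Be} D. N. Bernstein, The number of roots of a system of equations, \emph{Funct. Anal. Appl.} 9 (1975), 183--185.

\bibitem{CMY} S.-N. Chow, J. Mallet-Paret and J. A. Yorke, A periodic orbit index which is a bifurcation invariant, Lecture Notes in Math. 1007, Springer, Berlin, 1983, 109--131.

\bibitem{Cr} J. Cronin, Analytic functional mappings, \emph{Ann. of Math.} 58 (1953), 175--181.

\bibitem{Do} A. Dold, Fixed point indices of iterated maps, \emph{Invent. Math.} 74 (1983), 419--435.

\bibitem{Fu} W. Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{Go} I. Gorbovickis, On multi-dimensional Fatou bifurcation, \emph{Bull. Sci. Math.} 138 (2014).

\bibitem{Mo} P. Mondal, Intersection multiplicity, Milnor number and Bernstein's theorem, arXiv:1607.04860.

\bibitem{QQ} J. Qiao and H. Qu, Obstacles to periodic orbits hidden at fixed point of holomorphic maps, arXiv:2004.09016.

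\bibitem{QQZ} J. Qiao, H. Qu and G. Y. Zhang, The numbers of periodic orbits hidden at fixed points of holomorphic maps, \emph{Ergodic Theory Dynam. Systems} 41 (2021).

\bibitem{SS} M. Shub and D. Sullivan, A remark on the Lefschetz fixed point formula for differentiable maps, \emph{Topology} 13 (1974), 189--191.

\bibitem{Z1} G. Y. Zhang, Fixed point indices and periodic points of holomorphic mappings, \emph{Math. Ann.} 337 (2007), 401--433; arXiv:math/0511250.

\bibitem{Z2} G. Y. Zhang, The numbers of periodic orbits of holomorphic mappings hidden at fixed points, arXiv:math/0612049.

\bibitem{Z3} G. Y. Zhang, The numbers of periodic orbits hidden at fixed points of $n$-dimensional holomorphic mappings (II), \emph{Topol. Methods Nonlinear Anal.} 33 (2009).

\end{thebibliography}

\end{document}
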